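\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\reals}{{\mathbb R}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Cat}{{\rm Cat}}
\newcommand{\Fix}{{\sf Fix}}
\newcommand{\Mov}{{\sf Mov}}
\newcommand{\abs}[1]{\left|#1\right|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Open Problem}

\begin{document}

\title{A Difference Equation for Generalized Noncrossing Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Armstrong showed that the $k$-divisible noncrossing partitions of a finite Coxeter group $W$ form a graded join-semilattice, whose size is the Fuss-Catalan number $\Cat^{(k)}(W)$. We give a short, elementary and case-free proof. The main step shows that lowering $k$ by $2/h$, where $h$ is the Coxeter number, has the same effect on the count as inclusion-exclusion over standard parabolic subgroups. This comes from an averaging argument in an algebra spanned by the noncrossing partitions. The product formula obeys the same difference equation, so the two agree. We also recover the zeta polynomial, the shellability and the homotopy type of the poset.
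\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the central theorem of Armstrong's memoir \cite{armstrong}. We begin by recalling the theorem and its history. Then we describe the idea of the proof and the sources of its ingredients.

\subsection{Fuss-Catalan Combinatorics}

Let $(W,S)$ be a finite Coxeter system of rank $n$, with reflections $T$ and Coxeter element $c$. Write $\ell_T$ for word length in the alphabet $T$, and write $u\leq_T w$ when $\ell_T(u)+\ell_T(u^{-1}w)=\ell_T(w)$. The {\sf noncrossing partitions} are the elements of the interval $NC(W):=[1,c]$. All Coxeter elements are conjugate, so the choice of $c$ does not matter.

A {\sf $k$-divisible noncrossing partition} is a multichain $\pi_1\leq_T\cdots\leq_T\pi_k$ in $NC(W)$. With the convention $\pi_{k+1}=c$, these form a poset $NC^{(k)}(W)$, in which $\pi\leq\pi'$ means that
\[
(\pi'_i)^{-1}\pi'_{i+1}\leq_T\pi_i^{-1}\pi_{i+1}\qquad\text{for }1\leq i\leq k.
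\]
If $W$ is irreducible, with Coxeter number $h$ and degrees $d_1,\ldots,d_n$, its {\sf Fuss-Catalan polynomial} is
\[
\Cat^{(x)}(W):=\prod_{i=1}^n\frac{xh+d_i}{d_i}.
\]
For a general $W$ we take the product over the irreducible factors. The following theorem collects the principal results of \cite[Sections 3.4--3.7]{armstrong}. The shelling is due jointly to Armstrong and Thomas.

\begin{theorem}\label{th:main}
Let $W$ be a finite Coxeter group of rank $n\geq 1$, and let $k$ and $\ell$ be positive integers.
\begin{enumerate}
\item The poset $NC^{(k)}(W)$ has $\Cat^{(k)}(W)$ elements.
\item It is a graded join-semilattice with rank function $\ell_T(\pi_1)$, and all of its intervals are self-dual.
\item It has $\Cat^{(k\ell)}(W)$ multichains with $\ell$ entries.
\item It is shellable. When its maximum is deleted, its order complex has the homotopy type of a wedge of $(-1)^n\Cat^{(-k)}(W)$ spheres of dimension $n-1$.
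\end{enumerate}
\end{theorem}

The difficult part is (1), on which the numbers in (3) and (4) depend. We know of three earlier approaches to it.

\medskip
\noindent{\bf Classification.} The memoir obtains (1) from Chapoton's formula for the zeta polynomial of $NC(W)$ \cite{chapoton}. That formula rests on separate theorems in types $A$, $B$ and $D$ \cite{edelman,reiner,athanasiadis-reiner} and on computer calculations in the exceptional types. The memoir asks for a uniform proof.

\medskip
\noindent{\bf Hecke algebras.} Galashin, Lam, Trinh and Williams \cite{GLTW} extract the count from a trace on the Hecke algebra, as a special case of a formula for rational Catalan numbers. They evaluate the trace with Lusztig's exotic Fourier transform. As they point out, the properties of the transform that they need were established case by case.

\medskip
\noindent{\bf Parabolic recursions.} Chapuy and Douvropoulos \cite{chapuy-douvropoulos} found the leading coefficient in $k$ by means of their $W$-Laplacian. Douvropoulos and Josuat-Verg\`es \cite{DJV:recursions} then gave a type-independent proof of the whole formula; see also \cite{DJV:cluster}. Theirs is the closest work to ours. It proves more than (1): multichains, and faces of the generalized cluster complex, are counted separately for each parabolic type, and a family of recursions determines these refined numbers.

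\subsection{Motivation}

Let $Z_W(x)$ be the polynomial whose value at $k$ is $\abs{NC^{(k)}(W)}$. For $J\subseteq S$, let $W_J$ be the subgroup generated by $J$. Our proof of (1) uses a single recursion. For irreducible $W$, it reads
\begin{equation}\label{eq:difference}
Z_W\Big(x-\frac2h\Big)=\sum_{J\subseteq S}(-1)^{n-\abs{J}}\,Z_{W_J}(x).
\end{equation}
The term $J=S$ is $Z_W(x)$. Thus the equation determines $Z_W$ from groups of smaller rank, once we know that $Z_W(0)=1$.

As a {\em consequence} of the product formula, \eqref{eq:difference} is familiar: both sides are the positive Fuss-Catalan number (see \cite{fomin-reading}). Our contribution is to prove it directly. Although a shift by $2/h$ has no evident meaning for multichains, the proof takes only a few lines. Consequently (1) requires no classification, no character theory, no cluster complex and no refinement by parabolic type. It does not even require that $NC(W)$ is a lattice.

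\subsection{Outline of the Paper}

\noindent{\bf Section \ref{sec:background}:} We state the three classical theorems that we use. We then show that each noncrossing partition has a unique increasing reduced word. This fact is due to Athanasiadis, Brady and Watt \cite{ABW}, and the sign pattern behind it is found in Brady and Watt \cite{brady-watt}. We include short proofs of both.

\medskip
\noindent{\bf Section \ref{sec:count}:} Here we prove (1). The proof of \eqref{eq:difference} is new, to our knowledge. It was suggested by the fact that a Coxeter braid is an $h$-th root of the full twist. This fact is used in \cite{GLTW}, through a theorem of Springer, and Defant and Williams \cite{defant-williams} have related the full twist to increasing words and to the zeta function of $NC(W)$. The companion identity for $\Cat^{(x)}(W)$ is not new. A case-free proof, at the level of characters, is in \cite[Section 4]{DJV:cluster}, and ours is a condensed form of the Laplacian method of \cite{chapuy-douvropoulos,DJV:cluster}.

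\medskip
\noindent{\bf Section \ref{sec:poset}:} We prove (2), (3) and (4). These deductions follow the ideas of \cite{armstrong}. They need the lattice theorem of Brady and Watt \cite{brady-watt}, which we derive from Section \ref{sec:background} so that the paper is self-contained.

\section{Coxeter Groups and Noncrossing Partitions}\label{sec:background}

We assume the basic theory of roots, chambers and Coxeter elements, as in Humphreys \cite{humphreys}. The group $W$ acts on a Euclidean space $V$ of dimension $n$. We scale the roots so that $(\alpha,\alpha)=2$, and then the reflection with root $\alpha$ is $t_\alpha(\xi)=\xi-(\xi,\alpha)\alpha$. Put $N:=\abs{T}$. The {\sf fixed space} $\Fix(w)$ and the {\sf moved space} $\Mov(w)$ are the kernel and image of $1-w$. They are orthogonal complements.

\subsection{Three Classical Theorems}

Each of the following has a case-free proof.

\begin{theorem}[Carter {\cite[Lemma 2]{carter}}; see also {\cite[Section 1.2]{bessis}}]\label{th:carter}
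For all $w\in W$ we have $\ell_T(w)=\dim\Mov(w)$.
\end{theorem}

\begin{theorem}[Steinberg \cite{steinberg}; see {\cite[V, \S6, Exercise 2]{bourbaki}}]\label{th:steinberg}
Let $W$ be irreducible. Split $S$ into two sets of pairwise commuting generators, with products $c'$ and $c''$. Then $2N=nh$, and the alternating words $c'c''c'\cdots$ and $c''c'c''\cdots$, with $h$ factors each, are reduced $S$-words for the longest element of $W$.
\end{theorem}

\begin{theorem}[Shephard--Todd; Solomon \cite{solomon}]\label{th:solomon}
We have
\[
\sum_{w\in W}q^{\dim\Fix(w)}=\prod_{i=1}^n(q+d_i-1).
\]
In particular, $\abs{W}=d_1\cdots d_n$.
\end{theorem}

\subsection{Absolute Order}\label{sec:absolute}

We record some well-known consequences of Theorem \ref{th:carter}, to be used without comment. The moved space of a product of reflections lies in the span of their roots. Hence the roots of a reduced $T$-word for $w$ form a basis of $\Mov(w)$, and $u\leq_T w$ implies $\Mov(u)\subseteq\Mov(w)$. In particular, a reduced $T$-word for an element of $W_J$ uses only reflections of $W_J$. Also, the relation $tt'=t'(t'tt')$ lets us move chosen letters to the front of a word. So any subword of a reduced $T$-word for $w$ is reduced, and its product lies below $w$.

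Now suppose that a root $\beta$ lies in $\Mov(w)$, say $\beta=(1-w)\xi$. The vectors $\xi$ and $w\xi=\xi-\beta$ have the same length, and therefore
\begin{equation}\label{eq:fixed}
(\xi,\beta)=1\qquad\text{and}\qquad t_\beta w\,\xi=\xi.
\end{equation}
Since $t_\beta w$ also fixes $\Fix(w)$, it is shorter than $w$. We conclude that $t_\beta\leq_T w$ if and only if $\beta\in\Mov(w)$.

A Coxeter element fixes no nonzero vector, so we may define the {\sf Euler form}
\[
E(\xi,\eta):=\big((1-c)^{-1}\xi,\,\eta\big).
\]
Whenever $t_\beta\leq_T w\leq_T c$, we have
\begin{equation}\label{eq:euler}
E(\beta,\beta)=1\qquad\text{and}\qquad\Mov(t_\beta w)=\{\eta\in\Mov(w):E(\beta,\eta)=0\}.
\end{equation}
Indeed, \eqref{eq:fixed} gives the first equation and shows that $t_\beta c$ fixes $(1-c)^{-1}\beta$. Since $t_\beta w\leq_T t_\beta c$, the functional $E(\beta,\cdot)$ vanishes on $\Mov(t_\beta w)$, which has codimension one in $\Mov(w)$.

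\subsection{Coxeter Elements and Increasing Words}\label{sec:increasing}

\begin{definition}
A list of roots $B=(\beta_1,\ldots,\beta_N)$ is {\sf admissible} if it contains one root from each pair $\pm\beta$, and if $E(\beta_i,\beta_j)\geq0\geq E(\beta_j,\beta_i)$ for all $i<j$.
\end{definition}

Suppose that $W$ is irreducible. From now on we take $c=c'c''=s_1\cdots s_n$, as in Theorem \ref{th:steinberg}. Let $\alpha_1,\ldots,\alpha_n$ be the simple roots and let $\omega_1,\ldots,\omega_n$ be the dual basis. Reading the subscripts of $s$, $\alpha$ and $\omega$ modulo $n$, we define
\[
\rho_i:=s_1\cdots s_{i-1}\alpha_i\qquad\text{and}\qquad t_i:=t_{\rho_i}=s_1\cdots s_{i-1}s_is_{i-1}\cdots s_1\qquad(i\geq1).
\]
Notice that $t_{i+n}=ct_ic^{-1}$ and $t_n\cdots t_1=c$.

\begin{lemma}\label{lemma:admissible}
The lists $(\rho_1,\ldots,\rho_N)$ and $(\rho_{N+1},\ldots,\rho_{2N})$ are admissible.
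\end{lemma}

\begin{proof}
Each half of $s_1\cdots s_{2N}$ is a reduced word for the longest element. So the first list consists of all positive roots, and the second of all negative roots. Let $\xi_i:=s_1\cdots s_{i-1}\omega_i$. Since $s_{i+1},\ldots,s_{i+n-1}$ fix $\omega_i$, we have
\[
c\,\xi_i=s_1\cdots s_{i+n-1}\omega_i=s_1\cdots s_i\omega_i=\xi_i-\rho_i.
\]
That is, $\xi_i=(1-c)^{-1}\rho_i$. For $i<j$ this gives
\[
E(\rho_i,\rho_j)=(\omega_i,\,s_i\cdots s_{j-1}\alpha_j),\qquad
E(\rho_j,\rho_i)=-(\omega_j,\,s_{j-1}\cdots s_{i+1}\alpha_i).
\]
If $i$ and $j$ lie in the same half, then $s_i\cdots s_j$ is reduced, so the two roots on the right are positive.
\end{proof}

For reducible $W$, we obtain an admissible list by concatenating lists for the factors, since $E$ vanishes between different factors.

Given an admissible list $B$, we write $\beta<\gamma$ when $\beta$ precedes $\gamma$ in $B$. A word $t_{\gamma_1}\cdots t_{\gamma_r}$ is {\sf increasing} if $\gamma_1<\cdots<\gamma_r$. Let $C_B(w)$ be the cone of nonnegative combinations of those roots of $B$ that lie in $\Mov(w)$.

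\begin{lemma}\label{lemma:increasing}
Each $w\in NC(W)$ has exactly one increasing reduced $T$-word $t_{\gamma_1}\cdots t_{\gamma_r}$. It is the lexicographically first reduced $T$-word for $w$, and its roots generate the cone $C_B(w)$.
\end{lemma}

\begin{proof}
For $w\neq1$, the lexicographically first word begins with the first root $\gamma_1$ of $B$ in $\Mov(w)$. It continues with the first word for $t_{\gamma_1}w$, whose roots lie in $\Mov(w)$ and differ from $\gamma_1$. By induction, this word is increasing.

Now take any increasing reduced word for $w$. For $p<q$ we have $E(\gamma_p,\gamma_q)=0$, by \eqref{eq:euler} applied to $t_{\gamma_p}\cdots t_{\gamma_r}$, and we have $E(\gamma_q,\gamma_p)\leq0$. Let $\gamma=\sum_p m_p\gamma_p$ be a root of $B$ in $\Mov(w)$. Then
\begin{align*}
0\leq E(\gamma_p,\gamma)&=m_p+\sum_{q<p}m_qE(\gamma_p,\gamma_q)&&\text{if }\gamma_p\leq\gamma,\\
0\leq E(\gamma,\gamma_p)&=m_p+\sum_{q>p}m_qE(\gamma_q,\gamma_p)&&\text{if }\gamma_p>\gamma.
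\end{align*}
Hence $m_p\geq0$, by upward induction on $p$ in the first case and by downward induction in the second. So the independent roots $\gamma_1,\ldots,\gamma_r$ generate $C_B(w)$. They lie on its extreme rays, one on each, and are therefore determined by $w$.
\end{proof}

\section{Multichains and Fuss-Catalan Numbers}\label{sec:count}

In this section we show that $Z_W(x)$ and $\Cat^{(x)}(W)$ satisfy the same difference equation.

\subsection{Minimal Factorizations}

A factorization $w=w_1\cdots w_m$ is {\sf minimal} if $\ell_T(w)=\sum_i\ell_T(w_i)$. Passing to successive quotients identifies the $k$-multichains of $NC(W)$ with the minimal factorizations $c=\delta_0\delta_1\cdots\delta_k$. We count these with an algebra.

\begin{definition}
Let $\A$ be the real vector space with basis $\{[w]:w\in NC(W)\}$. Set $[u][v]:=[uv]$ if $uv\in NC(W)$ and $\ell_T(uv)=\ell_T(u)+\ell_T(v)$, and set $[u][v]:=0$ otherwise.
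\end{definition}

However it is bracketed, a product $[w_1]\cdots[w_m]$ equals $[w_1\cdots w_m]$ if this is a minimal factorization of an element of $NC(W)$, and it vanishes otherwise. Thus $\A$ is associative, with identity $1=[1]$. It is graded by $\ell_T$ and vanishes above degree $n$, so every element with nonzero constant term is invertible.\footnote{The algebra $\A$ is a quotient of the algebra of Bessis' dual braid monoid \cite{bessis}. Algebras of this kind, and the symmetry \eqref{eq:trace}, also appear in \cite{KKZ}.}

Let $\sigma$ be the automorphism $[w]\mapsto[cwc^{-1}]$ of $\A$, and let $\tau:\A\to\reals$ extract the coefficient of $[c]$. We have $\tau([u][v])=1$ if $uv=c$, and $\tau([u][v])=0$ otherwise. Since $uv=c$ is equivalent to $(cvc^{-1})u=c$, it follows that
\begin{equation}\label{eq:trace}
\tau\big(\sigma(a)\,b\big)=\tau(b\,a)\qquad\text{for all }a,b\in\A.
\end{equation}

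Finally, let $\zeta:=\sum_{w\in NC(W)}[w]$. This element is fixed by $\sigma$. It is also central, because
\begin{equation}\label{eq:central}
[u]\,\zeta=\sum_{u\leq_T w\leq_T c}[w]=\zeta\,[u].
\end{equation}
For real $x$, put $\zeta^x:=\sum_{j=0}^n\binom xj(\zeta-1)^j$. These powers are central and fixed by $\sigma$, and they satisfy $\zeta^x\zeta^y=\zeta^{x+y}$. The polynomial
\[
Z_W(x):=\tau(\zeta^{x+1})
\]
satisfies $Z_W(0)=1$, and $Z_W(k)=\abs{NC^{(k)}(W)}$ for each positive integer $k$.

\subsection{The Difference Equation}

We come to the main step. The averaging device in the proof is the one used for Hilbert's Theorem 90.

\begin{theorem}\label{th:difference}
If $W$ is irreducible, then
\[
Z_W\Big(x-\frac2h\Big)=\sum_{J\subseteq S}(-1)^{n-\abs{J}}\,Z_{W_J}(x).
\]
\end{theorem}

\begin{proof}
Let $g:=(1+[t_1])\cdots(1+[t_n])$. We will compute $\tau(g^{-1}\zeta^{x+1})$ in two ways.

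By Lemma \ref{lemma:increasing}, the product of the elements $1+[t_\beta]$ along any admissible list is $\zeta$. Since $t_{i+n}=ct_ic^{-1}$ and $nh=2N$, Lemma \ref{lemma:admissible} gives
\begin{equation}\label{eq:root}
g\,\sigma(g)\cdots\sigma^{h-1}(g)=(1+[t_1])(1+[t_2])\cdots(1+[t_{2N}])=\zeta^2.
\end{equation}
Put $f:=g\,\zeta^{-2/h}$ and $f_j:=f\,\sigma(f)\cdots\sigma^{j-1}(f)$. Then $f\,\sigma(f_j)=f_{j+1}$, and \eqref{eq:root} says that $f_h=1=f_0$. Hence the element $a:=f_0+f_1+\cdots+f_{h-1}$ satisfies $f\,\sigma(a)=a$. It is invertible, since its constant term is $h$. We obtain $g^{-1}=\sigma(a)\,a^{-1}\zeta^{-2/h}$, and so \eqref{eq:trace} gives
\[
\tau(g^{-1}\zeta^{x+1})=\tau\big(a^{-1}\zeta^{x+1-2/h}\,a\big)=Z_W\Big(x-\frac2h\Big).
\]

On the other hand, $[t_i]^2=0$ and $t_n\cdots t_1$ is a reduced $T$-word for $c$. Therefore
\[
g^{-1}=(1-[t_n])\cdots(1-[t_1])=\sum_{I\subseteq\{1,\ldots,n\}}(-1)^{\abs{I}}\,[t_I],
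\]
where $t_I$ is the product of the $t_i$ with $i\in I$, in decreasing order. Left multiplication by $t_i$ deletes the letter $s_i$ from any word that begins with $s_1\cdots s_i$. Deleting from right to left, we find that $t_I^{-1}c$ is the subword $c_J$ of $s_1\cdots s_n$ on the letters $J=\{s_i:i\notin I\}$. Thus $\tau([t_I]\zeta^{x+1})$ is the coefficient of $[c_J]$ in $\zeta^{x+1}$. This coefficient is $Z_{W_J}(x)$, because $c_J$ is a Coxeter element of $W_J$ and has the same minimal factorizations in $W_J$ as in $W$.
\end{proof}

\begin{example}
In type $A_2$ we have $n=2$ and $h=N=3$. Equation \eqref{eq:root} comes from cutting one word in two ways:
\[
(t_1t_2)(t_3t_1)(t_2t_3)\qquad\text{and}\qquad(t_1t_2t_3)(t_1t_2t_3).
\]
The theorem says that $Z_W(x-\frac23)=Z_W(x)-2(x+1)+1$. The polynomial solution with $Z_W(0)=1$ is $(3x+2)(3x+3)/6$, which takes the values $5$ and $12$ at $x=1$ and $x=2$.
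\end{example}

\subsection{Fuss-Catalan Numbers}

Now we turn to the product formula.

\begin{proposition}[see {\cite[Section 4]{DJV:cluster}}]\label{prop:product}
If $W$ is irreducible, then
\[
\Cat^{(x-2/h)}(W)=\sum_{J\subseteq S}(-1)^{n-\abs{J}}\,\Cat^{(x)}(W_J).
\]
\end{proposition}

\begin{proof}
Consider the {\sf Laplacian} $L_J:=\sum_{t\in T\cap W_J}(1-t)$, a self-adjoint operator on $V$ that commutes with $W_J$. It vanishes on the vectors fixed by $W_J$. On the span of the roots of an irreducible factor of $W_J$ it is a scalar. Taking traces and applying $2N=nh$ to that factor, we see that the scalar is the Coxeter number of the factor. Hence $L_J$ preserves $\Fix(w)$ for $w\in W_J$, and Theorem \ref{th:solomon}, applied to each factor, gives
\begin{align}
\abs{W_J}\,\Cat^{(x)}(W_J)&=\sum_{w\in W_J}\det\big(1+xL_J\mid\Fix(w)\big),\label{eq:plus}\\
\abs{W}\,\Cat^{(x-2/h)}(W)&=\sum_{w\in W}\det\big({-1}+xL_S\mid\Fix(w)\big).\label{eq:minus}
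\end{align}

For $w\in W$ and $A\subseteq T$, project the positive roots of the reflections in $A$ orthogonally onto $\Fix(w)$, and let $G(w,A)$ be the Gram determinant of these projections, with $G(w,\emptyset)=1$. This number is unchanged when $w$ and $A$ are conjugated simultaneously. Let $X(w,A)$ be the subspace fixed by $w$ and by every element of $A$. If $G(w,A)\neq0$, then $\dim X(w,A)=\dim\Fix(w)-\abs{A}$.

For $w\in W_J$, the matrix of $L_J$ in an orthonormal basis of $\Fix(w)$ is $MM^{\mathsf T}$, where the columns of $M$ are the projected positive roots of $W_J$. So the Cauchy--Binet formula gives
\begin{equation}\label{eq:binet}
\det\big(y+xL_J\mid\Fix(w)\big)=\sum_{A\subseteq T\cap W_J}y^{\dim X(w,A)}\,x^{\abs{A}}\,G(w,A).
\end{equation}

The reflecting hyperplanes partition $V$ into relatively open cones, called {\sf faces}. There are $\abs{W}/\abs{W_J}$ faces of type $J$. Such a face $F$ has dimension $n-\abs{J}$, and all of its points have the same stabilizer, which is conjugate to $W_J$. By \eqref{eq:plus} and \eqref{eq:binet},
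\[
\abs{W_J}\,\Cat^{(x)}(W_J)=\sum_{(w,A)\,:\,F\subseteq X(w,A)}x^{\abs{A}}\,G(w,A).
\]
Multiply by $(-1)^{\dim F}$ and sum over all faces. Each subspace $X=X(w,A)$ is a union of faces, so Euler's relation gives $\sum_{F\subseteq X}(-1)^{\dim F}=(-1)^{\dim X}$. We obtain
\[
\abs{W}\sum_{J\subseteq S}(-1)^{n-\abs{J}}\,\Cat^{(x)}(W_J)=\sum_{(w,A)}(-1)^{\dim X(w,A)}\,x^{\abs{A}}\,G(w,A).
\]
By \eqref{eq:minus} and \eqref{eq:binet}, the right side is $\abs{W}\,\Cat^{(x-2/h)}(W)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} (1)]
We show that $Z_W(x)=\Cat^{(x)}(W)$ by induction on the rank. Both sides equal $1$ in rank zero, and both are multiplicative over irreducible factors, so we may assume that $W$ is irreducible. Let $D(x):=Z_W(x)-\Cat^{(x)}(W)$. When we subtract Proposition \ref{prop:product} from Theorem \ref{th:difference}, the terms with $J\neq S$ cancel by induction, leaving $D(x-2/h)=D(x)$. A periodic polynomial is constant, and $D(0)=0$.
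\end{proof}

\section{$k$-Divisible Noncrossing Partitions}\label{sec:poset}

With the count in hand, we consider the partial order. Throughout this section $W$ may be reducible.

\subsection{Meets}

As in \cite{brady-watt}, we find meets by intersecting cones. To do this we rotate the admissible list, in the manner of the Cambrian recursion of Reading and Speyer \cite{reading-speyer}.

\begin{proposition}[\cite{brady-watt}]\label{prop:meet}
Any two elements of $NC(W)$ have a greatest lower bound.
\end{proposition}

\begin{proof}
Let $B$ be an admissible list with last root $\beta$, and put $t:=t_\beta$. Deleting $\beta$ and placing $-\beta$ at the front gives another admissible list $B'$, the {\sf rotation} of $B$. After $N$ rotations we reach $-B$. For $w\in NC(W)$ and $\xi\in C_B(w)$, we make two observations.
\begin{enumerate}
\item[(a)] If $t\not\leq_T w$, then $\xi\in C_{B'}(w)$ and $E(\beta,\xi)\leq0$.
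\item[(b)] If $t\leq_T w$, then $\xi-E(\beta,\xi)\beta\in C_{B'}(tw)$. Hence $\xi\in C_{B'}(w)$ provided that $E(\beta,\xi)\leq0$.
\end{enumerate}
The first is immediate from the definitions. For the second, the $B'$-increasing word for $w$ consists of $t$ followed by the $B'$-increasing word for $tw$. By Lemma \ref{lemma:increasing}, every root of $B$ in $\Mov(w)$ lies in $\reals\beta+C_{B'}(tw)$. So does $\xi$, and \eqref{eq:euler} identifies the coefficient of $\beta$.

Write $K_B(u,v):=C_B(u)\cap C_B(v)$. We claim that, for all $u,v\in NC(W)$ and all admissible $B$, there is a common lower bound $w$ of $u$ and $v$ with $K_B(u,v)\subseteq\Mov(w)$. We use induction on $\ell_T(u)$. By (a) and (b), we have $K_B(u,v)\subseteq K_{B'}(u,v)$ unless $t$ lies below both $u$ and $v$. If no reflection lies below both, it follows that $K_B(u,v)\subseteq C_B(u)\cap -C_B(u)$. This intersection is $\{0\}$ by Lemma \ref{lemma:increasing}, so we take $w=1$. Otherwise we may rotate until $t$ lies below both, since this only enlarges the cone. Then (b) and induction give
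\[
K_B(u,v)\subseteq\reals\beta+K_{B'}(tu,tv)\subseteq\reals\beta+\Mov(w')
\]
for some common lower bound $w'$ of $tu$ and $tv$. The element $w=tw'$ proves the claim.

Now let $z$ be any common lower bound of $u$ and $v$. Its moved space is spanned by roots in $K_B(u,v)$, so $\Mov(z)\subseteq\Mov(w)$. For elements of $NC(W)$, such an inclusion forces $z\leq_T w$, by induction on $\ell_T(z)$. Indeed, a reflection $r\leq_T z$ also lies below $w$, and \eqref{eq:euler} gives $\Mov(rz)\subseteq\Mov(rw)$. Thus $rz\leq_T rw$, and hence $z\leq_T w$.
\end{proof}

\subsection{Graded Semilattice and Chain Enumeration}

Following \cite{armstrong}, we call $\delta=(\delta_1,\ldots,\delta_k)\in NC(W)^k$ a {\sf delta sequence} if $[\delta_1]\cdots[\delta_k]\neq0$, and we put $\delta_0:=c(\delta_1\cdots\delta_k)^{-1}$. Let $NC_{(k)}(W)$ be the set of delta sequences, ordered componentwise. The substitution $\delta_i=\pi_i^{-1}\pi_{i+1}$ identifies this poset with the dual of $NC^{(k)}(W)$, and it gives $\delta_0=\pi_1$.

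\begin{proof}[Proof of Theorem \ref{th:main} (2) and (3)]
By taking subwords, we see that $NC_{(k)}(W)$ is an order ideal in $NC(W)^k$. It therefore has meets, by Proposition \ref{prop:meet}, and it is ranked by $\sum_{i=1}^k\ell_T(\delta_i)=n-\ell_T(\delta_0)$. Each $\delta$ lies below the element
\[
\delta^*:=(\delta_0\delta_1,\delta_2,\ldots,\delta_k)
\]
of rank $n$, so the poset is graded. An interval $[\delta,\varepsilon]$ is isomorphic to $\prod_i[1,\delta_i^{-1}\varepsilon_i]$, and each interval $[1,w]$ is self-dual by way of $z\mapsto z^{-1}w$. Dualizing gives (2).

Given a multichain $\delta^1\leq\cdots\leq\delta^\ell$ in $NC_{(k)}(W)$, put $\delta^0:=(1,\ldots,1)$. List the quotients $(\delta_i^{j-1})^{-1}\delta_i^j$, for $1\leq i\leq k$ and $1\leq j\leq\ell$, in lexicographic order of $(i,j)$. The result is an element of $NC_{(k\ell)}(W)$. Taking partial products within each block of $\ell$ entries inverts this map. So (3) follows from (1).
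\end{proof}

\subsection{Shellability and Euler Characteristic}

Let $P$ be a finite graded poset of height $m\geq 2$, with minimum $\hat0$ and maximum $\hat1$. An {\sf EL-labelling} assigns labels from a totally ordered set to the cover relations of $P$, so that each interval has exactly one maximal chain with weakly increasing labels, and this {\sf rising} chain is lexicographically first. If $P$ has such a labelling, then $P$ is shellable, with or without $\hat0$ and $\hat1$. Moreover, the order complex of $P\setminus\{\hat0,\hat1\}$ is homotopy equivalent to a wedge of $(-1)^m\mu_P(\hat0,\hat1)$ spheres of dimension $m-2$, where $\mu_P$ is the M\"obius function \cite{bjorner,bjorner-wachs}. We use the labelling of Armstrong and Thomas.

\begin{proof}[Proof of Theorem \ref{th:main} (4)]
Let $P$ be $NC_{(k)}(W)$ with a new maximum $\hat1$, so that $m=n+1$. Order $T$ by an admissible list. Give the label $(i,t)$ to a cover that replaces $\delta_i$ by $\delta_it$, and order these labels lexicographically. Give every cover that ends at $\hat1$ the label $\ast$, placed directly after the labels $(1,t)$.

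A rising chain in $[\delta,\varepsilon]$ must treat the coordinates in order, following the increasing word for $\delta_i^{-1}\varepsilon_i$ in coordinate $i$. A rising chain in $[\delta,\hat1]$ ends with $\ast$, so it changes only the first coordinate. It therefore consists of the rising chain of $[\delta,\delta^*]$ followed by $\hat1$. In both cases Lemma \ref{lemma:increasing} shows that the rising chain exists, is unique, and takes the smallest available label at every step. (In the second case, note that changing the first coordinate of $\delta$ does not change $\delta^*$.) So we have an EL-labelling.

By \eqref{eq:central} we have $\zeta^{-1}=\sum_w\mu(1,w)[w]$, where $\mu$ is the M\"obius function of $NC(W)$. Hence
\[
\mu_P(\hat0,\hat1)=-\sum_{\delta\in NC_{(k)}(W)}\ \prod_{i=1}^k\mu(1,\delta_i)=-\tau(\zeta\cdot\zeta^{-k})=-Z_W(-k)=-\Cat^{(-k)}(W).
\]
A poset and its dual have the same order complex, and (4) follows.
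\end{proof}

We close with a question. Our proof of Theorem \ref{th:difference} depends on the real structure of $W$ through the factorization \eqref{eq:root}. However, the algebra $\A$ and the symmetry \eqref{eq:trace} also make sense for well-generated complex reflection groups.

\begin{problem}
Is there a substitute for \eqref{eq:root} that determines the zeta polynomial of $NC(W)$ for these groups?
\end{problem}

\end{document}
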